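\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Linear read-once functions and extremal points:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Lozin, Razgon, Zamaraev, Zamaraeva and Zolotykh says that the minimal ones and maximal zeros of a positive Boolean function with $k$ relevant variables number at least $k+1$, with equality precisely for linear read-once functions. We give a one-page proof of this theorem. The induction step fixes a variable occurring in the fewest minimal ones, which can be done so that all the other relevant variables remain relevant.
\end{abstract}

\section{Introduction}

Linear read-once functions are built by attaching new literals, one at a time, with a conjunction or a disjunction. They have also been studied as \textit{nested functions} \cite{ABS} and as \textit{$1$-decision lists} \cite{EIM}. Anthony, Brightwell and Shawe-Taylor \cite{ABS} showed that a positive function of this kind with $k$ relevant variables has $k+1$ extremal points. Lozin, Razgon, Zamaraev, Zamaraeva and Zolotykh proved that every other positive function with $k$ relevant variables has more. They did so first for threshold functions \cite{L17} and then in general \cite[Theorem~6]{L18}. A recent account of this line of work is given in \cite{A26}.

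The only earlier proof of the general theorem that we know of is the one in \cite{L18}. It is an induction comparing a function with its restrictions, and it takes four lemmas and seven claims. Its length has two sources. First, fixing one variable may make many others irrelevant, and this loss is compensated by a count based on Hall's theorem. Second, non-canalyzing functions that become canalyzing whenever one variable is fixed are treated separately, by means of two auxiliary graphs and with an exceptional case on four variables.

We keep the idea of induction through restrictions, and the easy step for canalyzing functions, from \cite{L17,L18}, but we remove both difficulties. The first disappears if the variable is chosen so that no other variable is lost. Such variables are called \textit{strongly essential}, and their existence is a classical result of Lupanov and Salomaa (see \cite{S63}, which also credits Solovjev, and \cite[Fact~3.1]{SD}). For positive functions we prove it in a few lines. The second is replaced by the observation that, when a non-canalyzing function has a linear read-once restriction of this kind, at least two extremal points are lost in passing to it. No result from the literature is assumed.

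Section~\ref{sec:pre} fixes the terminology and records some immediate consequences of the definitions. The theorem is stated and proved in Section~\ref{sec:ex}, and Section~\ref{sec:con} illustrates the proof with two examples.

\section{Preliminaries}
\label{sec:pre}

For a Boolean function $f$, a variable $x$ and $\alpha\in\{0,1\}$, the \textit{restriction} $f_{|x=\alpha}$ is the function of the remaining variables obtained by substituting $\alpha$ for $x$. The variable $x$ is \textit{relevant} if $f_{|x=0}\not\equiv f_{|x=1}$.

\subsection{Positive functions, terms and clauses}

We order $\{0,1\}^n$ coordinatewise.

\begin{definition}
A function $f:\{0,1\}^n\to\{0,1\}$ is \textit{positive} if it is non-decreasing in this order. Its \textit{extremal points} are the minimal points of $f^{-1}(1)$, called \textit{minimal ones}, and the maximal points of $f^{-1}(0)$, called \textit{maximal zeros}. Their total number is denoted by $r(f)$.
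\end{definition}

It is convenient to treat extremal points as sets of variables. A \textit{term} of $f$ is the set of variables equal to $1$ at a minimal one, and a \textit{clause} of $f$ is the set of variables equal to $0$ at a maximal zero. Thus $r(f)$ is the number of terms plus the number of clauses. By positivity, $f=1$ exactly when all variables of some term are $1$, and $f=0$ exactly when all variables of some clause are $0$. This gives three standard facts.

\begin{itemize}
\item[(P1)] \textit{The clauses are the inclusion-minimal sets that meet every term.}

Indeed, the point whose zero coordinates form the set $S$ is a zero of $f$ if and only if no term is disjoint from $S$.

\item[(P2)] \textit{The union of the terms is the set of relevant variables, and so is the union of the clauses.}

Indeed, the variables occurring in terms determine the value of $f$, and changing any $1$ to $0$ in a minimal one changes this value. The argument for clauses is symmetric.

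\item[(P3)] \textit{The terms of $f_{|x=0}$ are the terms of $f$ not containing $x$. Its clauses are the inclusion-minimal sets among the sets $C\setminus\{x\}$, where $C$ is a clause of $f$.}

This follows by putting $x=0$ in the above conditions for $f=1$ and $f=0$.
\end{itemize}

\subsection{Linear read-once and canalyzing functions}

\begin{definition}
A \textit{nested formula} is a literal, or a formula $\ell\vee t$ or $\ell\wedge t$, where $t$ is a nested formula and $\ell$ is a literal whose variable does not occur in $t$. A function is \textit{linear read-once} (\textit{lro}) if it is constant or is represented by a nested formula.
\end{definition}

\begin{definition}
A function $f$ is \textit{canalyzing} if $f_{|x=\alpha}$ is constant for some $x$ and $\alpha$.
\end{definition}

Let $f$ be positive and non-constant. Then $f_{|x=0}\equiv 1$ and $f_{|x=1}\equiv 0$ are impossible. Hence $f$ is canalyzing if and only if, for some variable $x$,
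\begin{equation}\label{eq:dec}
f=x\vee g\qquad\text{or}\qquad f=x\wedge g,
\end{equation}
where $g$ is a function of the other variables. Here $g$ is a restriction of $f$, and so is positive. The first alternative says that $\{x\}$ is a term of $f$, and the second that $\{x\}$ is a clause.

For the same reason, the outermost literal of a nested formula for $f$ cannot be negated. Hence $f$ is lro if and only if it has a representation (\ref{eq:dec}) in which $g$ is lro (possibly constant). In particular, a non-constant positive lro function has a one-element term or a one-element clause.

\subsection{Duality}

The \textit{dual} of $f$ is the function $\overline{f(\overline{x}_1,\ldots,\overline{x}_n)}$. Passing to the dual preserves positivity, exchanges terms with clauses, and exchanges $\vee$ with $\wedge$ in formulas. It therefore preserves $r(f)$, the relevant variables, and the properties of being lro and of being canalyzing.

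\section{The number of extremal points of a positive function}
\label{sec:ex}

We can now state the result of \cite{L18}.

\begin{theorem}\label{th:main}
Let $f$ be a positive function with $k\ge 0$ relevant variables. Then $r(f)=k+1$ if $f$ is lro, and $r(f)\ge k+2$ otherwise.
\end{theorem}

The proof is by induction on $k$. If $k=0$, then $f$ is constant, so it is lro and has one extremal point. From now on, let $k\ge 1$ and suppose that the theorem holds for functions with $k-1$ relevant variables. Section~\ref{sec:var} selects the variable to be fixed. Sections~\ref{sec:can} and~\ref{sec:non} carry out the induction step for canalyzing and non-canalyzing $f$, respectively.

\subsection{A choice of variable}
\label{sec:var}

The following lemma is the positive case of the result of Lupanov and Salomaa.

\begin{lemma}\label{lem:var}
Let $x$ be a relevant variable of $f$ that lies in the fewest terms. Then
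\begin{itemize}
\item[(a)] every other relevant variable lies in a term not containing $x$, or
\item[(b)] every other relevant variable lies in a clause not containing $x$.
\end{itemize}
\end{lemma}

\begin{proof}
If (a) fails, there is a relevant variable $y\ne x$ such that every term containing $y$ contains $x$. By the choice of $x$, the variables $x$ and $y$ lie in exactly the same terms. So, by (P1), no clause contains both of them, and replacing $x$ by $y$ in a clause gives a clause. Every relevant variable other than $x$ lies in some clause by (P2), and it remains there after this replacement. This proves (b).
\end{proof}

\subsection{Canalyzing functions}
\label{sec:can}

\begin{lemma}\label{lem:can}
If $f$ is canalyzing, then Theorem~\ref{th:main} holds for $f$.
\end{lemma}

\begin{proof}
Take a representation (\ref{eq:dec}), choosing one with $g$ lro if $f$ is lro. Then $g$ is lro if and only if $f$ is. By duality we may assume that $f=x\vee g$, where $g\not\equiv 1$ because $f$ is not constant. The terms of $f$ are $\{x\}$ and the terms of $g$. The clauses of $f$ are the sets $C\cup\{x\}$, where $C$ is a clause of $g$. Hence $g$ has $k-1$ relevant variables and $r(f)=r(g)+1$, and the induction hypothesis gives the result.
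\end{proof}

\subsection{Non-canalyzing functions}
\label{sec:non}

If $f$ is not canalyzing, then it is not lro. The next lemma therefore completes the proof of Theorem~\ref{th:main}.

\begin{lemma}\label{lem:non}
If $f$ is not canalyzing, then $r(f)\ge k+2$.
\end{lemma}

\begin{proof}
Since $f$ is neither constant nor canalyzing, all its terms and clauses have at least two elements. In particular, $k\ge 2$. Duality exchanges statements (a) and (b) of Lemma~\ref{lem:var}, so we may assume that some relevant variable $x$ satisfies (a). Put $g=f_{|x=0}$. By (P2) and (P3), the function $g$ has exactly $k-1$ relevant variables, has fewer terms than $f$, and has no more clauses than $f$.

If $g$ is not lro, then $r(f)\ge r(g)+1\ge k+2$ by induction.

Now let $g$ be lro. Then $r(g)=k$ by induction, and we must show that $r(f)\ge r(g)+2$. This is clear from (P3) if $x$ lies in two or more terms of $f$. So assume that $x$ lies in a single term $T$, and pick $z\in T\setminus\{x\}$.

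Being non-constant and lro, $g$ has a one-element term or clause. The terms of $g$ are terms of $f$, so it must be a clause, say $\{y\}$. By (P1), $y$ lies in every term of $g$, that is, in every term of $f$ other than $T$. Thus $\{y,z\}$ meets every term of $f$ and so contains a clause of $f$. As clauses of $f$ have at least two elements, $z\ne y$ and $C=\{y,z\}$ is itself a clause of $f$.

But $C\setminus\{x\}=\{y,z\}$ is not a clause of $g$, because it properly contains the clause $\{y\}$. By (P3), $g$ has fewer clauses than $f$. It also has fewer terms, and therefore $r(f)\ge r(g)+2$.
\end{proof}

\section{Conclusion}
\label{sec:con}

Once the variable is chosen as in Lemma~\ref{lem:var}, each step of the induction loses exactly one relevant variable, and at most two extremal points have to be accounted for. Two functions of four variables show the two ways in which a linear read-once restriction can arise in Lemma~\ref{lem:non}.

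For $x_1x_2\vee x_3x_4$, no variable satisfies (a), so we pass to the dual $(x_1\vee x_2)(x_3\vee x_4)$, where setting $x_1=0$ removes two terms. For $x_1x_2\vee x_2x_3\vee x_3x_4$, setting $x_1=0$ removes the term $\{x_1,x_2\}$ and the clause $\{x_2,x_3\}$. Both functions have six extremal points, so the bound $k+2$ in Theorem~\ref{th:main} is attained.

\end{document}
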